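# Schrödinger systems with killing: a solvability criterion and convergence of the Fortet–Sinkhorn iteration for general priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Georgiou and Pavon reduced the reconciliation of a killed diffusion with two marginals of unequal mass to a generalized Schrödinger system. They solved it for positive continuous transition densities, and proved that the Fortet–Sinkhorn iteration converges when the marginals have compact support. We remove these hypotheses. For an arbitrary prior in which every particle can die, and data with a loss of mass, the system is solvable if and only if each region observed at the final time holds strictly less mass than is initially able to reach it. The solution is then unique up to scaling, and the iteration converges to it in total variation. No density, topology, moment or entropy condition is needed. For priors with densities, with or without killing, the iteration converges exactly when the marginals have a coupling that is absolutely continuous with respect to the prior. For any prior and any finite number of marginal constraints, it converges in relative entropy whenever the entropy minimization problem has a finite value. Examples show that the remaining hypotheses cannot be dropped and that no general rate of convergence exists.

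## I. Introduction

Suppose that a population of labelled cells is photographed twice. Between the exposures the cells move, and some die. We have a stochastic model for motion and mortality, but it does not reproduce the second picture from the first. The model may also be rough: the cells may travel at bounded speed, or jump along a few directions, so that there is no positive transition density. Which pairs of pictures can be explained by reweighting the model? Will the usual algorithm find the weights?

Without losses, the question goes back to Schrödinger [2], and his system of equations was solved for positive kernels by Fortet, Beurling and Jamison [3]–[5]. Chen, Georgiou and Pavon [1] accounted for losses by adding a coffin state. Their main theorem gives existence and uniqueness for the resulting system when the prior is a nondegenerate diffusion. The proof shows that an iteration of Fortet–Sinkhorn type contracts Hilbert's projective metric if the marginals have compact support. Existence for other marginals is referred to an approximation argument, which does not address the convergence of the iteration.

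We replace this theorem by a necessary and sufficient condition, and prove convergence whenever the condition holds. Killing turns out to be an advantage. For singular priors without killing, the natural criterion for solvability is false, and the iteration can diverge even when a solution exists. The coffin is an atom of the terminal marginal, and this excludes both failures. We also prove convergence under finite entropy alone. This is the conjecture on iterative proportional fitting that Rüschendorf [14] verified under regularity conditions.

Section II fixes the setting and Section III states the results. Section IV compares them with earlier work, Section V gives three examples, and Section VI concludes. The proofs of the theorems are in the appendices.

## II. Preliminaries on the Schrödinger system with killing

Let $E$ be a measurable space. The prior is a sub-Markov kernel $Q(x,dy)$ on $E$, and $r(x)=1-Q(x,E)$ is the probability that a particle starting at $x$ dies before time $1$. The data are a probability measure $\rho_0$ and a measure $\rho_1$ with $c_1:=1-\rho_1(E)\ge0$. Following [1], adjoin a coffin state $\mathfrak c$ and set $X=E$, $Y=E\cup\{\mathfrak c\}$,

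$$\mu=\rho_0,\qquad \nu=\rho_1+c_1\delta_{\mathfrak c},\qquad R(dx,dy)=\rho_0(dx)\big(Q(x,dy)+r(x)\delta_{\mathfrak c}(dy)\big).$$

A *plan* is a measure on $X\times Y$ with marginals $\mu,\nu$. It is *admissible* if it is absolutely continuous with respect to $R$. We write $\pi_X,\pi_Y$ for marginals, $\|\cdot\|$ for the total mass of the variation, $H$ for relative entropy, and $fgR$ for $f(x)g(y)R(dx,dy)$.

**Problem 1 (unbalanced bridge).** Minimize $H(\pi\mid R)$ over all plans $\pi$.

**Problem 2 (Schrödinger system).** Find measurable $f:X\to[0,\infty)$ and $g:Y\to[0,\infty)$ such that $fgR$ is a plan.

Put $\hat\varphi_0=f\rho_0$, $\varphi_1=g|_E$ and $\psi=g(\mathfrak c)$. Then Problem 2 reads

$$\begin{aligned}
\varphi_0&=Q\varphi_1+\psi r, & \hat\varphi_1&=\hat\varphi_0Q, & \hat\psi_1&=\textstyle\int r\,d\hat\varphi_0,\\
\varphi_0\hat\varphi_0&=\rho_0, & \varphi_1\hat\varphi_1&=\rho_1, & \psi\hat\psi_1&=c_1 .
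\end{aligned}\tag{1}$$

This is the integral form of the system that is used in [1, Appendix B]. Problem 2 makes sense even if every plan has infinite entropy.

The iteration of [1] starts from $\pi_0=R$ and fits the two marginals in turn:

$$\pi_n=\frac{d\nu}{d(\pi_{n-1})_Y}(y)\,\pi_{n-1}\quad(n\text{ odd}),\qquad \pi_n=\frac{d\mu}{d(\pi_{n-1})_X}(x)\,\pi_{n-1}\quad(n\text{ even}).\tag{2}$$

Thus $\pi_n=f_ng_nR$. For $n\ge1$, the marginal error is

$$\delta_n:=\|(\pi_n)_X-\mu\|+\|(\pi_n)_Y-\nu\|=\|\pi_{n+1}-\pi_n\|.$$

We make one reduction. If $\nu\not\ll R_Y$, there is no admissible plan and the first step of (2) is impossible. Otherwise, delete from $Y$ the set $\{d\nu/dR_Y=0\}$, on which $g$ must vanish. This changes neither the admissible plans nor the iterates with $n\ge1$. If afterwards $\mu\not\ll R_X$, there is again no admissible plan and the second step is impossible. We may therefore assume that

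$$R\text{ is a finite measure with }R_X\sim\mu\text{ and }R_Y\sim\nu.\tag{3}$$

Then all factors in (2) are positive and finite almost everywhere. Theorems 3 and 5 hold for any measurable spaces $X,Y$, any probability measures $\mu,\nu$, and any $R$ satisfying (3).

## III. Unbalanced transport with a general prior

### A. Generalized Schrödinger system

Let $S$ be a finite measure on $X\times Y$ with marginals equivalent to $\mu$ and $\nu$. A pair of measurable sets $(A,B)$ is *closed* for $S$ if $1_A(x)=1_B(y)$ holds $S$-a.e. We call $S$

- *irreducible* if every closed pair has $\mu(A)\in\{0,1\}$;
- *anchored* if, for every closed pair with $\mu(A)>0$, the restriction of $S$ to $A\times B$ is not singular with respect to $\mu\otimes\nu$.

The prior $R$ is anchored in each of the following situations.

**(K) Killing.** Suppose $c_1>0$ and every closed pair with $\mu(A)>0$ has $\mathfrak c\in B$. This holds if $r>0$ $\rho_0$-a.e. Then $R$ is irreducible. It is anchored because its restriction to $X\times\{\mathfrak c\}$ is nonzero and absolutely continuous with respect to $\mu\otimes\nu$.

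**(D) Densities.** Suppose $Q(x,dy)=q(x,y)\,dy$ for a measurable $q\ge0$, with or without killing. Then $R\ll\mu\otimes R_Y$, and so $R\ll\mu\otimes\nu$.

Particles that start in $A$ and can only end in $B$ must find room there. This is *Hall's condition*:

$$R(A\times B^c)=0\quad\Longrightarrow\quad\mu(A)\le\nu(B).\tag{4}$$

We say that it holds *strictly* if, in addition, equality occurs in (4) only for pairs that are closed for $R$.

**Theorem 3.** *Let $R$ be anchored. The following are equivalent:*

1. *the Schrödinger system has a solution $(f,g)$;*
2. *some plan is equivalent to $R$;*
3. *Hall's condition holds strictly.*

*In that case $\pi^\star=fgR$ is unique and $\|\pi_n-\pi^\star\|\to0$. If $R$ is irreducible, then $(f,g)$ is unique up to $(\lambda f,g/\lambda)$ with $\lambda>0$. Moreover, there are then constants $\lambda_n$ such that $\lambda_nf_n\to f$ in $\mu$-measure and $g_n/\lambda_n\to g$ in $\nu$-measure.*

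Conditions 2 and 3 depend only on the null sets of $R$. The theorem therefore gives the same limit from any starting point $f_0g_0R$ of finite mass with $f_0,g_0>0$.

When every particle can die, the criterion is a single inequality.

**Corollary 4.** *Let $Q$ be any sub-Markov kernel with $r>0$ $\rho_0$-a.e., and let $\rho_1(E)<1$. System (1) has a solution if and only if*

$$\rho_1(B)<\rho_0\{x:Q(x,B)>0\}\qquad\text{whenever }\rho_1(B)>0.\tag{5}$$

*The solution is then unique up to scaling, the iterates converge in total variation, and $g_n/g_n(\mathfrak c)\to\varphi_1/\psi$ in $\rho_1$-measure.*

*Proof.* Write $N(B)=\{x:Q(x,B)>0\}$. A solution has $f>0$ a.e. and $\psi>0$. If $\rho_1(B)>0$, then $\rho_0(N(B))>0$, and

$$\rho_1(B)=\pi^\star(N(B)\times B)\le\rho_0(N(B))-\pi^\star(N(B)\times\{\mathfrak c\})<\rho_0(N(B)).$$

Conversely, (5) gives $\rho_1\ll\rho_0Q$. Since $r>0$, both (3) and (K) hold after the reduction. Let $R(A\times B^c)=0$. If $\mu(A)=0$ or $\nu(B)=1$, then (4) holds, with equality only for a closed pair. Otherwise $\mathfrak c\in B$, $\rho_1(B^c)>0$, and $N(B^c)\subset A^c$ up to a null set. Then (5) gives $\nu(B^c)<\mu(A^c)$, that is, $\mu(A)<\nu(B)$. So Theorem 3 applies. Since $\nu\{\mathfrak c\}>0$, convergence in $\nu$-measure includes convergence at $\mathfrak c$, which gives the last assertion. ∎

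For the diffusions of [1], both $q$ and $r$ are positive, so (5) holds for every absolutely continuous $\rho_1$ of mass less than one. In that setting the iteration thus converges for all marginals, whatever their supports and tails.

### B. Convergence of the iteration

The iteration may converge even when the system has no solution.

**Theorem 5.** *Let $R$ satisfy (3).*

1. *The errors $\delta_n$ are nonincreasing. They tend to zero if and only if Hall's condition holds.*
2. *If some admissible plan is anchored, then $\pi_n$ converges in total variation to an admissible plan $\pi^\star$.*
3. *If $R\ll\mu\otimes\nu$, then $\pi_n$ converges in total variation if and only if an admissible plan exists. Every admissible plan is then absolutely continuous with respect to the limit $\pi^\star$, and $d\pi^\star/dR$ has the form $f(x)g(y)$ $\pi^\star$-a.e.*

Under finite entropy, no anchoring is needed, and there may be any number of observations. Let $(\Omega,\mathcal F,R)$ be a probability space, and let $\mu_1,\dots,\mu_m$ be probability measures on sub-$\sigma$-fields $\mathcal F_1,\dots,\mathcal F_m$. Let $\Pi$ be the set of probability measures $P$ with $P|_{\mathcal F_i}=\mu_i$ for all $i$. With $i(n)\equiv n\pmod m$, define

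$$\pi_0=R,\qquad\pi_n=\ell_n\pi_{n-1},\qquad\ell_n=\frac{d\mu_{i(n)}}{d(\pi_{n-1}|_{\mathcal F_{i(n)}})}.\tag{6}$$

**Theorem 6.** *Suppose that $H(P\mid R)<\infty$ for some $P\in\Pi$. Then (6) is well defined, $H(\cdot\mid R)$ has a unique minimizer $P^\star$ on $\Pi$, and*

$$H(P^\star\mid\pi_n)\longrightarrow0 .$$

*In particular, $\pi_n\to P^\star$ in total variation.*

For $m=2$, this says that (2) solves Problem 1 whenever that problem has a finite value. On path space, the $\mathcal F_i$ may record positions at intermediate times, or the time and place of death.

### C. Dynamic formulation

Let $\mathbf R$ be the path law of a killed Markov process with initial law $\rho_0$ and time-one kernel $Q$. Put $\mathbf P_n=f_n(X_0)g_n(X_1)\mathbf R$, and lift $\pi^\star$ to $\mathbf P^\star$ in the same way. The densities depend only on the endpoints, so total variation distances and relative entropies agree with the static ones. All the convergence statements above therefore hold on path space.

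A solution of (1) gives the time-dependent factors $\varphi(t,x)=\mathbf E[g(X_1)\mid X_t=x]$ and $\hat\varphi(t,\cdot)=\hat\varphi_0Q_{0t}$, where $Q_{0t}$ is the killed transition kernel. For a diffusion with regular $\varphi$, the new drift and killing rate are those computed in [1].

The law of the particles that die obeys an error bound whose constant does not depend on the prior.

**Proposition 7.** *If $c_1>0$ and $\pi_n\to\pi^\star$ in total variation, then $\|(\pi_n-\pi^\star)|_{X\times\{\mathfrak c\}}\|\le\delta_n$ for all $n\ge1$.*

## IV. Relation to earlier results

**Solvability.** The existence theorems of [1] and [3]–[5] concern positive continuous kernels. Léonard [6] treats positive measurable kernels under further integrability or continuity conditions. Ghosal, Nutz and Bernton [10] allow infinite entropy for continuous costs. The entropic approach [7]–[9] allows zeros but requires finite entropy, and factorization of the minimizer is known to be delicate for singular priors [8]. For killed diffusions, Zlotchevski and Chen [17] work under uniform ellipticity and finite entropy. For finite matrices, Theorems 3 and 5 are classical; see Sinkhorn and Knopp [11] and Pukelsheim [12]. Here they are extended to general state spaces and, in the presence of killing, to singular kernels.

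**Convergence.** Csiszár [7] proved Theorem 6 on finite spaces. The continuous procedure goes back to Ireland and Kullback [13], and Rüschendorf [14] proved its convergence for two marginals under regularity conditions. Di Marino and Gerolin [15] treat several marginals and bounded costs. Nutz and Wiesel [16] obtain convergence in total variation for $R\propto e^{-c}\mu\otimes\nu$, where $c\ge0$ is continuous and $e^{\beta c}\in L^1(\mu\otimes\nu)$ for some $\beta>0$. Jiang et al. [19] treat several push-forward constraints under an additional asymptotic entropy-consistency condition. Shi and Estep [20] also study the cyclic procedure; we have not compared their hypotheses with those of Theorem 6 in detail.

Exponential rates are known under stronger assumptions, for instance in [21] and, for regime switching with compactly supported marginals, in [18]. Our theorems do not give these rates. Example C shows that they fail in general.

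**Borrowed ideas.** As in [16], we regard the iterates as exact solutions for perturbed marginals and prove a stability theorem. The proof of Theorem 5(1) combines the monotone $L^1$ error of [12], a separation argument in the style of Strassen [23], and a truncated form of the usual summation of entropy gains [7], [24]. The proof of Theorem 6 uses Csiszár's Pythagorean identity and a choice of subsequence modelled on Boyle and Dykstra [22].

## V. Examples

One would like Theorem 3 to hold for every prior, with a geometric rate. Both statements are false.

The first two examples share a setting. Let $T$ be an invertible ergodic transformation of a nonatomic standard probability space $(X,\lambda)$. Take $Y=X$, $\mu=\nu=\lambda$, and

$$R_p(dx,dy)=\lambda(dx)\big[p(x)\delta_x(dy)+(1-p(x))\delta_{Tx}(dy)\big].$$

For $0<p<1$, the prior $R_p$ is irreducible but not anchored. A measure $R_{p'}$ is a plan exactly when $p'=p'\circ T^{-1}$. So the admissible plans are the $R_{p'}$ with $p'$ constant.

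### A. An equivalent plan, but no solution

This is an obstruction of the kind found in [8]. Let $T$ be the shift on $\{-1,1\}^{\mathbb Z}$ with fair coin measure, and let $p/(1-p)=e^{x_0}$. The plan $R_{1/2}$ is equivalent to $R_p$ and has finite entropy. A solution of Problem 2 would give

$$x_0+\log g(x)-\log g(Tx)=\gamma$$

for a constant $\gamma$. Summing along the orbit would make $x_0+\dots+x_{n-1}-n\gamma$ bounded in probability, which contradicts the central limit theorem.

### B. A solution, but no convergence

Let $Tx=x+1$ on the $2$-adic integers with Haar measure. For a real function $w$, put

$$p(x)=\frac{e^{w(x)}}{e^{w(x)}+e^{w(x+1)}}.$$

Then $f(x)=\frac12(e^{w(x)}+e^{w(x+1)})$ and $g=e^{-w}$ solve Problem 2. We choose $w$ so that the iteration diverges.

For even $n$ we have $\pi_n=R_{p_n}$, where $p_n(x)$ depends only on $w(x-n),\dots,w(x+n+1)$. Let $\Delta(p)=\inf_\gamma\int|p-\gamma|\,d\lambda$. Starting from $w_0=0$, we construct

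$$w_k=w_{k-1}+M_k1_{\{x\equiv0\bmod N_k\}},$$

where the $N_k\ge16$ are increasing powers of two.

Fix $N=N_k$. The iteration for $w_k$ is a matrix iteration on $\mathbb Z/N$. In the limit $M_k=\infty$, rows $-1$ and $0$ send all their mass to column $0$. Rows $1,\dots,N-2$ and columns $1,\dots,N-1$ then form a separate path. On this path, multiply the column targets by $(N-2)/(N-1)$. This balances the masses and leaves the even iterates unchanged. The path now has a unique plan,

$$p(j)=\frac{N-1-j}{N-1},\qquad1\le j\le N-2,$$

and this plan charges every edge. By Theorem 3, $p_n(j)$ converges to it. Hence

$$\liminf_{n\text{ even}}\Delta(p_n)\ge\frac{(N-2)^2}{4N(N-1)}>\frac15 .$$

Choose an even $n_k\ge k$ with $\Delta(p_{n_k})>1/5$. A fixed iterate is continuous in $M_k\in[0,\infty]$, so this inequality persists for some finite $M_k$. Then choose $N_{k+1}>N_k$ with $N_{k+1}\ge10(2n_k+2)$.

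The limit $w=\lim w_k$ is finite except at $0$. It differs from $w_k$ on a set of measure at most $1/N_{k+1}$. The corresponding functions $p_{n_k}$ therefore differ on a set of measure at most $1/10$. So, for $w$, we have $\Delta(p_{n_k})>1/10$ for every $k$. A limit of $\pi_n$ in total variation would be an admissible plan and would have $\Delta=0$. Thus there is no such limit.

Both examples become problems with killing if we add an isolated state whose particles all die and supply the whole loss. The coffin must therefore communicate with the rest of the system, as in (K). If instead all particles survive with the same probability in $(0,1)$, and $\rho_1=s\lambda$ with $s<1$, then (5) holds and both pathologies disappear.

### C. Arbitrarily slow convergence

Consider Brownian motion on $\mathbb R$, killed at rate $1$. Given any sequence $\varepsilon_n\to0$, we construct Gaussian mixtures $\rho_0,\rho_1$ such that $\|\pi_n-\pi^\star\|\ge\delta_n\ge\varepsilon_n$ for all large $n$.

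Put $T_j=10^{-j}$ and $m_j=T_j-T_{j+1}$ for $j\ge0$. For centres $0=t_0<t_1<\cdots$, let

$$\rho_0=\sum_{j\ge0}m_j\mathcal N(3t_j,1),\qquad\rho_1=\tfrac12m_0\mathcal N(0,2)+2\sum_{j\ge1}m_j\mathcal N(3t_j,2).$$

Then $c_1=0.35$ and $d\nu/dR_Y\in[1/6,6]$. Each later factor in (2) is the reciprocal of a conditional expectation of the preceding one. All factors therefore lie in $[1/6,6]$, and $\pi_n\le6^nR$. With $A=[t_j,\infty)$ and $B=[2t_j,\infty)$, this gives

$$\delta_n\ge\nu(B)-\mu(A)-6^nR(A^c\times B).$$

Let $t_j\to\infty$ with the earlier centres fixed. Uniformly in the later centres, $\nu(B)\ge2T_j-o(1)$, $\mu(A)\le T_j+o(1)$ and $R(A^c\times B)=o(1)$.

Choose increasing $n_j$ with $\varepsilon_n\le T_{j+1}/2$ for $n>n_j$. Then choose the $t_j$ successively so that $\delta_n\ge T_j/2$ for $n\le n_j$. It follows that $\delta_n\ge\varepsilon_n$ for all $n>n_1$.

Successive iterates here are at finite Hilbert distance. The strict contraction that [1] proves for compact supports therefore does not extend to all marginals.

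## VI. Concluding remarks

For priors that communicate with the coffin, and for priors with densities, solvability of the Schrödinger system depends only on which transitions are possible and on the masses they must carry. Whenever a solution exists, the iteration finds it. For all priors, the iteration finds the entropy minimizer whenever the minimum is finite.

We give no criterion for convergence when the prior is singular, no admissible plan is anchored, and every plan has infinite entropy. Example B shows that solvability is not enough in that case. We also leave aside the regularity of the factors and the zero-noise limit raised in [1].

## Appendix A: Stability of scalings

A *scaling* of $R$ is a probability measure $e^{u(x)-w(y)}R$ with $u,w$ real-valued and measurable. The iterates $\pi_n$, $n\ge1$, are scalings.

We use one standard fact repeatedly. A bounded sequence in $L^\infty(\mu)$ has a weak-$*$ convergent subsequence. If $S_X\ll\mu$, this subsequence also converges weak-$*$ in $L^\infty(S)$, when viewed as functions of $(x,y)$. The same holds for $\nu$.

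**Lemma 8.** *If $S$ is anchored, then up to null sets there are countable partitions $(A_i)$ of $X$ and $(B_i)$ of $Y$ into closed pairs, called blocks, on each of which $S$ is irreducible.*

*Proof.* The sets $A$ that belong to a closed pair form a $\sigma$-field. The partner $B$ is determined up to a null set and respects set operations. Suppose this $\sigma$-field has a nonatomic part $A$ with $\mu(A)>0$. For each $N$, split $(A,B)$ into $N$ closed pairs $(A^k,B^k)$ with $\mu(A^k)\le1/N$. Then $S|_{A\times B}$ is carried by $\bigcup_kA^k\times B^k$, which has product measure at most $1/N$. So $S|_{A\times B}$ is singular, a contradiction. The $\sigma$-field is thus purely atomic, and its atoms give the blocks. ∎

**Lemma 9.** *Let $(A,B)$ be a block of an anchored measure $S$. Suppose $a_n(x)-b_n(y)\to0$ in $S$-measure on $A\times B$, and let $\gamma_n$ be a $\mu$-median of $a_n$ on $A$. Then $a_n-\gamma_n\to0$ in $\mu$-measure on $A$, and $b_n-\gamma_n\to0$ in $\nu$-measure on $B$.*

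*Proof.* Restrict to the block and normalize $\mu$ and $\nu$. Subtracting $\gamma_n$ and truncating, we may assume that $|a_n|,|b_n|\le1$ and that $a_n$ has median $0$.

Every subsequence has a further subsequence along which $a_n,b_n,a_n^2,b_n^2$ have weak-$*$ limits $a,b,\alpha,\beta$. These satisfy $a(x)=b(y)$ and $\alpha(x)=\beta(y)$ $S$-a.e. Their level sets are closed pairs, so by irreducibility $a=b$ and $\alpha=\beta$ are constants.

Since $S$ is not singular, there is a nonzero $k\ge0$ with $k\,\mu\otimes\nu\le S$. Approximating $k$ in $L^1$ by finite sums of product functions gives

$$\int k\,a_n(x)b_n(y)\,d\mu\,d\nu\to a^2\int k\,d\mu\,d\nu .$$

Therefore

$$0=\lim\int k\,(a_n-b_n)^2\,d\mu\,d\nu=2(\alpha-a^2)\int k\,d\mu\,d\nu .$$

So $\alpha=a^2$, which means that $a_n\to a$ in $L^2(\mu)$ and $b_n\to a$ in $L^2(\nu)$. The median condition forces $a=0$. ∎

**Lemma 10.** *Let $\pi=e^{u-w}R$ and $\pi'=e^{u'-w'}R$ be scalings, and put $U=u-u'$, $W=w-w'$. For every bounded nondecreasing $\theta$,*

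$$\int|\theta(U(x))-\theta(W(y))|\,d|\pi-\pi'|\le\|\theta\|_\infty\big(\|\pi_X-\pi'_X\|+\|\pi_Y-\pi'_Y\|\big).$$

*Proof.* The measure $\pi-\pi'=(e^{U-W}-1)\pi'$ has the sign of $U-W$. The left side thus equals $\int\theta(U)\,d(\pi_X-\pi'_X)-\int\theta(W)\,d(\pi_Y-\pi'_Y)$. ∎

**Proposition 11.** *Let $\pi_n=e^{u_n-w_n}R$ be any scalings whose marginal errors $\delta_n$ tend to zero. Assume one of the following:*

- *(i) $S$ is an anchored admissible plan;*
- *(ii) $S=R$ is anchored and Hall's condition holds strictly.*

*Then $\pi_n$ converges in total variation to an admissible plan $\pi^\star$, and $d\pi^\star/dR=e^{u-w}$ $S$-a.e. for some real-valued $u,w$. On each block of $S$ there are constants $\gamma_n$ such that $u_n-\gamma_n\to u$ and $w_n-\gamma_n\to w$ in measure.*

*Proof.* Write $z_n=u_n(x)-w_n(y)$.

*Step 1: slowly varying functions of the potentials agree.* Let $\theta_n:\mathbb R\to[-1,1]$ be nondecreasing and $(1/L_n)$-Lipschitz, with $L_n\to\infty$. Put $a_n=\theta_n(u_n)$ and $b_n=\theta_n(w_n)$. We claim that $a_n-b_n\to0$ in $L^1(S)$.

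Since $z_+\le e^z$ and $z_-e^z\le1$,

$$\int(a_n-b_n)_+\,dR\le\frac1{L_n},\qquad\int(a_n-b_n)_-\,d\pi_n\le\frac{\|R\|}{L_n}.$$

The first bound and $S\ll R$ give $(a_n-b_n)_+\to0$ in $L^1(S)$. The second gives

$$\int a_n\,d\mu-\int b_n\,d\nu\ge-\frac{\|R\|}{L_n}-\delta_n\longrightarrow0.\tag{7}$$

It remains to show that $\liminf\int(a_n-b_n)\,dS\ge0$. In case (i), this is (7).

In case (ii), take weak-$*$ limits $a,b$ along a subsequence of any given subsequence. Then $a(x)\le b(y)$ $R$-a.e., and by (7),

$$0\le\int a\,d\mu-\int b\,d\nu=\int_{-1}^1\big(\mu\{a>t\}-\nu\{b>t\}\big)\,dt .$$

By (4), the integrand is nonpositive, so it vanishes for almost every $t$. By strictness, $(\{a>t\},\{b>t\})$ is closed for these $t$. Hence $a=b$ $R$-a.e., and $\int(a_n-b_n)\,dR\to0$. This proves the claim.

*Step 2: tightness on blocks.* Let $\gamma_n^i$ be a median of $u_n$ on $A_i$. Then $u_n-\gamma_n^i$ is bounded in measure on $A_i$, and $w_n-\gamma_n^i$ is bounded in measure on $B_i$.

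Indeed, otherwise there are $\varepsilon>0$ and, along a subsequence, $L_n\to\infty$ with

$$\mu\big(A_i\cap\{|u_n-\gamma_n^i|\ge L_n\}\big)+\nu\big(B_i\cap\{|w_n-\gamma_n^i|\ge L_n\}\big)\ge\varepsilon .$$

Let $\theta_n(t)$ be $(t-\gamma_n^i)/L_n$ truncated to $[-1,1]$. By Step 1 and Lemma 9, $\theta_n(u_n)$ and $\theta_n(w_n)$ tend to $0$ in measure on the block. This is a contradiction.

*Step 3: the Cauchy property.* Fix $\eta\in(0,1)$. By Step 2 there are $N$ and $L$ such that, for every $n$, the set $\bigcup_{i\le N}(A_i\cap\{|u_n-\gamma_n^i|\le L\})$ has $\mu$-measure at least $1-\eta$.

Given $n,n'$, put $U=u_n-u_{n'}$ and $W=w_n-w_{n'}$. Outside a set of $\mu$-measure $2\eta$, the function $U$ takes values in a union $J$ of $N$ intervals of length $4L$. Let $J'$ be the $\eta$-neighbourhood of $J$, and let $\theta(t)$ be the Lebesgue measure of $J'\cap(-\infty,t]$. Then $\|\theta\|_\infty\le N(4L+2)$.

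Split $X\times Y$ into three parts.

- Where $U\notin J$, the mass of $|\pi_n-\pi_{n'}|$ is at most $4\eta+\delta_n+\delta_{n'}$.
- Where $U\in J$ and $|U-W|\le\eta$, it is at most $e^\eta-1$.
- On the rest, $|\theta(U)-\theta(W)|\ge\eta$, and Lemma 10 applies.

Thus

$$\|\pi_n-\pi_{n'}\|\le4\eta+e^\eta-1+\Big(1+\frac{N(4L+2)}\eta\Big)(\delta_n+\delta_{n'}).$$

So $\pi_n$ is Cauchy, and its limit $\pi^\star=pR$ is an admissible plan.

*Step 4: factorization.* We have $e^{z_n}\to p$ in $L^1(R)$, and hence in $S$-measure. By Step 2, $z_n$ is bounded in $S$-measure. So $p>0$ $S$-a.e., and $z_n\to\log p$ in $S$-measure.

Fix a block, and apply Lemma 9 to $u_n-u_{n'}$ and $w_n-w_{n'}$ along arbitrary sequences $n,n'\to\infty$. It shows that for every $\varepsilon>0$ and all large $n,n'$, both differences lie within $\varepsilon$ of a common constant, outside sets of measure $\varepsilon$. Take $\varepsilon=2^{-k}$ and use the Borel–Cantelli lemma. This gives a subsequence $n_k$ and constants $\kappa_k$ such that $u_{n_k}-\kappa_k$ and $w_{n_k}-\kappa_k$ converge a.e. to finite limits $u$ and $w$. Then $\log p=u-w$ $S$-a.e. on the block.

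Finally, Lemma 9 applied to $u_n-u$ and $w_n-w$ gives convergence of the whole sequence. ∎

## Appendix B: Proofs of Theorems 3 and 5 and Proposition 7

**Proof of Theorem 5(1).** The marginal that is wrong in $\pi_{n+1}$ is correct in $\pi_n$. Hence $\delta_{n+1}\le\|\pi_{n+1}-\pi_n\|=\delta_n$. If $R(A\times B^c)=0$, then $\pi_n(A\times Y)\le\pi_n(X\times B)$. So $\delta_n\to0$ implies (4).

Now assume (4). We first construct approximate plans. As $h$ ranges over bounded nonnegative functions, the marginal densities $(p,q)$ of $h\pi_1$ form a convex cone in $L^1(\mu)\times L^1(\nu)$.

The closure of this cone contains $(1,1)$. Otherwise, the Hahn–Banach theorem gives bounded $a,b$ with $\int a\,d\mu>\int b\,d\nu$ and $a(x)\le b(y)$ $R$-a.e. This contradicts (4), integrated over the pairs $(\{a>t\},\{b>t\})$.

Take $(p,q)$ close to $(1,1)$ and put

$$\sigma=\frac{h(x,y)}{\max(1,p(x))\max(1,q(y))}\,\pi_1 .$$

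Then $\sigma_X\le\mu$, $\sigma_Y\le\nu$, and

$$\|\sigma\|\ge\int p\,d\mu-\int(p-1)_+\,d\mu-\int(q-1)_+\,d\nu .$$

Thus, for each $\varepsilon>0$, we can arrange that $\|\sigma\|\ge1-\varepsilon$ and $\sigma\le M\pi_1$ for some finite $M$.

For $j\ge1$, the density $e_j=d\pi_j/d\pi_{j+1}$ depends on one variable. Let $\tau_j\in\{\mu,\nu\}$ be the target marginal for that variable, and let $\sigma_j\le\tau_j$ be the corresponding marginal of $\sigma$. Then $\int e_j\,d\tau_j=1$, and

$$\frac{\delta_j}2=\int(1-e_j)_+\,d\tau_j\le\varepsilon+\Big(\int(1-e_j)_+^2\,d\sigma_j\Big)^{1/2}.$$

Since $t-1-\log t\ge\frac12(1-t)_+^2$, we obtain

$$-\int\log e_j\,d\sigma=\int(e_j-1-\log e_j)\,d\sigma_j+\int(e_j-1)\,d(\tau_j-\sigma_j)\ge\frac12\Big(\frac{\delta_j}2-\varepsilon\Big)_+^2-\varepsilon .$$

The sum of the left sides over $1\le j\le n$ is

$$\int\log\frac{d\pi_{n+1}}{d\pi_1}\,d\sigma\le\int\frac{d\pi_{n+1}}{d\pi_1}\,d\sigma\le M .$$

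By monotonicity of $\delta_j$, it follows that $(\delta_n/2-\varepsilon)_+^2\le2\varepsilon+2M/n$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

**Proof of Theorem 3.** If $fgR$ is a plan, then $f>0$ $\mu$-a.e. and $g>0$ $\nu$-a.e. So this plan is equivalent to $R$, and 1 implies 2.

Let $\sigma$ be a plan equivalent to $R$, and let $R(A\times B^c)=0$. Then $\nu(B)-\mu(A)=\sigma(A^c\times B)\ge0$, with equality only if $(A,B)$ is closed. So 2 implies 3.

Assume 3. Theorem 5(1) gives $\delta_n\to0$. Proposition 11(ii) then gives a solution $f=e^u$, $g=e^{-w}$, together with both convergence statements.

Two solutions define scalings with equal marginals. Lemma 10 with $\theta=\arctan$ shows that the two measures coincide, so $U(x)=W(y)$ $R$-a.e. If $R$ is irreducible, this common value is constant. ∎

**Proof of Theorem 5(2) and (3).** The existence of an admissible plan implies (4), and hence $\delta_n\to0$. Part 2 now follows from Proposition 11(i).

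If $R\ll\mu\otimes\nu$, every admissible plan $S$ is anchored. Proposition 11(i) gives convergence and $d\pi^\star/dR>0$ $S$-a.e., so $S\ll\pi^\star$. The choice $S=\pi^\star$ gives the factorization. Conversely, any limit of (2) in total variation is an admissible plan. ∎

**Proof of Proposition 7.** Normalize the potentials by $w_n(\mathfrak c)=0$, and apply Lemma 10 to $\pi_n$ and $\pi_{n'}$ with $\theta=\operatorname{sign}$. On $X\times\{\mathfrak c\}$, the integrand equals $1$ wherever the two densities differ. Hence $\|(\pi_n-\pi_{n'})|_{X\times\{\mathfrak c\}}\|\le\delta_n+\delta_{n'}$. Let $n'\to\infty$. ∎

## Appendix C: Proof of Theorem 6

Let $H_*=\inf_{P\in\Pi}H(P\mid R)$, and take any $P\in\Pi$ with finite entropy. Suppose inductively that $H(P\mid\pi_{n-1})<\infty$. Restriction to a sub-$\sigma$-field decreases entropy, so $\ell_n$ exists and

$$d_n:=H(\pi_n\mid\pi_{n-1})=\int\log\ell_n\,d\mu_{i(n)}\le H(P\mid\pi_{n-1}).$$

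Also $\ell_n>0$ $P$-a.e., and $H(P\mid\pi_n)=H(P\mid\pi_{n-1})-d_n$. The iteration is therefore well defined. With $D_n=d_1+\dots+d_n$, we have

$$H(P\mid\pi_n)=H(P\mid R)-D_n,\qquad D_n\uparrow D_\infty\le H_*.\tag{8}$$

It suffices to find $P^\star\in\Pi$ with $H(P^\star\mid R)\le D_\infty$. Such a $P^\star$ is a minimizer, and $D_\infty=H_*$. Then (8) gives $H(P^\star\mid\pi_n)\to0$. The same holds for any minimizer, so uniqueness follows from Pinsker's inequality.

*Step 1: growth of the potentials.* Put

$$u_n^i=\sum_{j\le n,\ i(j)=i}\log\ell_j .$$

These functions are $\mathcal F_i$-measurable, with $d\pi_n/dR=\exp\sum_iu_n^i$ and $D_n=\sum_i\int u_n^i\,d\mu_i$.

We have $\int\ell_j^{-1}\,d\mu_{i(j)}\le1$ and $t+e^{-t}-1\ge\frac13\min(t^2,|t|)$. Therefore

$$\int\min\big(|\log\ell_j|^2,|\log\ell_j|\big)\,d\mu_{i(j)}\le3d_j .$$

Separate the small and large increments:

$$K_n^i=\sum_{j\le n,\ i(j)=i}|\log\ell_j|\,1_{\{|\log\ell_j|\le1\}},\qquad G^i=\sum_{j\ge1,\ i(j)=i}|\log\ell_j|\,1_{\{|\log\ell_j|>1\}} .$$

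Then $|u_n^i|\le K_n^i+G^i$, and

$$K_n^i\le n,\qquad\int(K_n^i)^2\,d\mu_i\le3nH_*,\qquad\int G^i\,d\mu_i\le3H_* .$$

The middle bound uses the Cauchy–Schwarz inequality.

Let $v_n^i$ be $u_n^i$ truncated to $[-2n,2n]$. Then $|v_n^i|\le K_n^i+\min(G^i,2n)$. Since $G^i$ is integrable and does not depend on $n$,

$$\begin{aligned}
&\int(v_n^i)^2\,d\mu_i\le18nH_*,\\
&\int|u_n^i-v_n^i|\,d\mu_i\le\int(G^i-n)_+\,d\mu_i\to0,\\
&n\,\mu_i\{|u_n^i|>2n\}\le n\,\mu_i\{G^i>n\}\to0 .
\end{aligned}\tag{9}$$

*Step 2: times with small marginal error.* The Hellinger distance, defined by $h(P,P')^2=\int(\sqrt{dP}-\sqrt{dP'})^2$, is a metric. It decreases under restriction and satisfies $h^2\le H$. Every constraint is fitted once in any $m$ consecutive steps. So, for $n\ge m$,

$$\eta_n:=\max_ih(\pi_n|_{\mathcal F_i},\mu_i)\le\sum_{j=n-m+1}^n\sqrt{d_j}.$$

Thus $\sum_n\eta_n^2<\infty$, and $n\eta_n^2\to0$ along a subsequence. We work along this subsequence from now on.

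For densities $p,q$, we have

$$|p-q|\le2\sqrt q\,|\sqrt p-\sqrt q|+(\sqrt p-\sqrt q)^2,\qquad p\le2q+2(\sqrt p-\sqrt q)^2 .$$

Together with (9), these inequalities give

$$\Big|\int v_n^i\,d\pi_n-\int v_n^i\,d\mu_i\Big|\le2\sqrt{18nH_*}\,\eta_n+2n\eta_n^2\to0,\tag{10}$$

$$n\,\pi_n\{|u_n^i|>2n\}\le2n\,\mu_i\{|u_n^i|>2n\}+2n\eta_n^2\to0.\tag{11}$$

*Step 3: passage to the limit.* Let $\Omega_n=\bigcap_i\{|u_n^i|\le2n\}$ and $p_n=1_{\Omega_n}\,d\pi_n/dR$. Everywhere, $|\sum_iv_n^i|\le2mn$. Using (11), then (10), then (9), we find

$$\int p_n\log p_n\,dR=\int_{\Omega_n}\sum_iv_n^i\,d\pi_n=\sum_i\int v_n^i\,d\mu_i+o(1)=D_n+o(1).$$

The $p_n$ are therefore uniformly integrable. By the Dunford–Pettis theorem, a further subsequence converges weakly in $L^1(R)$ to some $p$. Since $\eta_n\to0$ and $\pi_n(\Omega_n^c)\to0$, the measure $P^\star=pR$ belongs to $\Pi$.

The functional $\int p\log p\,dR$ is convex and lower semicontinuous on $L^1_+(R)$, hence weakly lower semicontinuous. So $H(P^\star\mid R)\le D_\infty$, as required. ∎
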